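\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Torsion-free generalized connections and integrability of systems of endomorphisms of Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that any system of endomorphisms of constant algebraic type of a Courant algebroid is parallel for a torsion-free generalized connection if and only if its Nijenhuis tensors vanish. We reduce this criterion to explicit bracket identities for all systems generating a semisimple algebra, and for a symmetric or skew-symmetric endomorphism of arbitrary Jordan type. As an application, $r$ anticommuting generalized complex structures always admit a common torsion-free generalized connection if $r\le4$. For every $r\ge5$ this fails, and the only obstruction is the Nijenhuis tensor of the product of the first five. We also extend the spinorial criterion for generalized K\"ahler structures to all Courant algebroids and all signatures.
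\end{abstract}

\tableofcontents

\section{Introduction}

Many structures of generalized geometry are given by endomorphisms of a Courant algebroid $E$, and their integrability is expressed through the Dorfman bracket. Cort\'es and David \cite{CD} proved that a generalized almost complex, hypercomplex, Hermitian or hyper-Hermitian structure is integrable exactly when it is parallel for a torsion-free generalized connection. With Mirea \cite{CDM}, they obtained the same for $B_n$-generalized complex and pseudo-K\"ahler structures on odd exact Courant algebroids. In each case the connection is constructed by a formula suited to the given structure.

In another direction, Aldi and Grandini \cite{AG} introduced the shifted Courant--Nijenhuis torsion of a skew-symmetric endomorphism. Aldi, Da Silva and Grandini \cite{ADG1,ADG2} then found all polynomial expressions in the bracket which are tensorial for every commuting family of symmetric and skew-symmetric endomorphisms. To our knowledge it has remained open when such a family, or a non-commuting one, is parallel for a torsion-free generalized connection. For one endomorphism of a tangent bundle the corresponding question has a classical answer, in terms of the Nijenhuis tensor and the involutivity of kernels; see \cite{Bo,DPT}.

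In the first part of this paper we answer the question for every set $Q$ of endomorphisms of constant algebraic type. Let $\A$ be the algebra generated by $Q$ and its adjoints. We attach Nijenhuis tensors to triples of $\A$-modules and prove that their vanishing is equivalent to the existence of the connection (Theorem \ref{general}). This is a duality argument based on the intrinsic torsion of \cite{CD}. Most of the work lies in determining these tensors.
\begin{itemize}
\item If $\A$ is semisimple, the connection exists if and only if the shifted torsion of every symmetric or skew-symmetric element of $\A$ vanishes (Theorem \ref{semisimple}).
\item For one symmetric or skew-symmetric endomorphism of any Jordan type, one must add to the shifted torsion a finite list of identities on the kernels of polynomials in the endomorphism (Theorem \ref{single}). The polynomial tensors of \cite{ADG1,ADG2} do not suffice (Example \ref{cubic}).
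\end{itemize}
The hypotheses cannot be omitted. Constant type is a necessary condition when $E$ is transitive. Without it there is in general no fibrewise criterion (Example \ref{jump}). Without semisimplicity, no test on a bounded number of elements of $\A$ at a time can decide the question (Proposition \ref{nobound}). For a general algebra we compute the obstructions only as the solution space of a finite linear system.

The second part contains two applications. The complex, hypercomplex and hyper-K\"ahler theorems of \cite{CD} concern $r=1,2,3$ anticommuting generalized complex structures. Theorem \ref{clifford} settles every $r$: integrability of the generators suffices precisely for $r\le 4$, and one further condition suffices for all larger $r$. Finally, Theorem \ref{spinors} removes the assumptions of regularity, orientation and signature from the spinorial description of generalized K\"ahler structures in \cite{CD}. It does not use Dirac generating operators, for which we refer to \cite{AX,CD,GMX}.

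\part{Generalized connections and integrability}

\section{Preliminary material}

\subsection{Generalized connections}

Throughout, $E$ is a Courant algebroid over a connected manifold $M$, with anchor $\pi$, scalar product $\la\cdot,\cdot\ra$ and Dorfman bracket $[\cdot,\cdot]$. The conventions are those of \cite{CD}, so that $[u,v]+[v,u]=\pi^*d\la u,v\ra$. We put $\tau(u,v,w)=\la[u,v],w\ra$. All operations, including the adjoint $a\mapsto a^*$, are extended complex linearly.

A \emph{generalized connection} is a linear map $D:\Gamma(E)\to\Gamma(E^*\otimes E)$ with $D_u(\varphi v)=\pi(u)(\varphi)v+\varphi D_uv$ and $\pi(u)\la v,w\ra=\la D_uv,w\ra+\la v,D_uw\ra$. Its torsion is the $3$-form $T^D$ determined by
\begin{equation}\label{torsion}
\tau(u,v,w)=-T^D(u,v,w)+\la D_uv,w\ra-\la D_vu,w\ra+\la D_wu,v\ra .
\end{equation}
For $\eta\in\Gamma(E^*\otimes\mathfrak{so}(E))$ one has $T^{D+\eta}=T^D+\partial\eta$, where $\partial\eta$ is the cyclic sum of $\la\eta_uv,w\ra$.

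A generalized almost complex structure is a skew-symmetric $\J$ with $\J^2=-1$. It is integrable if $N_\J(u,v)=[\J u,\J v]-\J[\J u,v]-\J[u,\J v]+\J^2[u,v]$ vanishes. If $D\J=0$ and $T=T^D$, then \eqref{torsion} gives (see \cite{CD})
\begin{equation}\label{NJ}
\la N_\J(u,v),w\ra=T(u,v,w)-T(\J u,\J v,w)-T(u,\J v,\J w)-T(\J u,v,\J w).
\end{equation}

\subsection{Systems of endomorphisms}

Let $Q\subset\Gamma(\End E)$, and let $\A$ be the real unital algebra generated by the elements of $Q$ and their adjoints.

\begin{defn}
A generalized connection is \emph{adapted} to $Q$ if it preserves all elements of $Q$, and hence of $\A$. We call $Q$ \emph{torsion-free} if it has a torsion-free adapted generalized connection. We say that $Q$ has \emph{constant type} if all fibres $E_m$ are isomorphic as $\A$-modules.
\end{defn}

If $Q$ has constant type, then $\A$ embeds in $\End E_m$ and is finite-dimensional.

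\begin{lem}\label{trivial}
i) If $Q$ has constant type, then $E$ has local trivializations in which the scalar product and all elements of $\A$ are constant, and an adapted generalized connection exists.

ii) $Q$ has constant type if $\A$ is finite-dimensional and semisimple, or if $E$ is transitive and an adapted generalized connection exists.
\end{lem}

\begin{proof}
i) Fix $m$ and put $V=E_m$. The spaces $\Hom_\A(V,E_{m'})$ are the kernels of a bundle map and have constant dimension, so they form a vector bundle. Extend $\mathrm{Id}_V$ to a local section $f$ and write $\la fx,fy\ra=\la\sigma x,y\ra_m$. Then $\sigma$ is symmetric, commutes with $\A$, and equals $\mathrm{Id}$ at $m$. Define $\sigma^{-1/2}$ near $m$ by the binomial series. The map $f\sigma^{-1/2}$ is an $\A$-linear isometric trivialization. Glue the corresponding trivial connections to a connection $\nabla$ by a partition of unity, and set $D_u=\nabla_{\pi(u)}$.

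ii) In the first case a module is determined by the ranks of the central idempotents, and these are constant on $M$. In the second, choose a right inverse $\rho$ of $\pi$ and use parallel transport for the connection $X\mapsto D_{\rho(X)}$.
\end{proof}

\subsection{Balanced forms}

All modules are finite-dimensional, real or complex. A bilinear form $\beta$ on a pair of $\A$-modules is \emph{balanced} if $\beta(ax,y)=\beta(x,a^*y)$ for all $a\in\A$. The transpose of a balanced form is balanced. For three modules, let $B(X,Y,Z)$ be the span of those trilinear forms which are balanced in some two of their arguments, and let
\[
K(X,Y,Z)\subset X\otimes Y\otimes Z
\]
be its annihilator. Thus $\xi\in K$ means that every contraction of $\xi$ with a balanced form on two of the factors is zero.

Module maps and permutations of the factors respect $K$ and $B$. In particular $K$ is additive in each argument with respect to direct sums. Taking real parts, we see that a real form lies in $B$ if and only if its complex extension does.

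\section{Arbitrary systems of constant type}

\subsection{Nijenhuis tensors and integrability}

Let $Q$ have constant type and let $X,Y,Z$ be complex $\A$-modules.

\begin{defn}
For $\xi=\sum_ix_i\otimes y_i\otimes z_i\in K(X,Y,Z)$, the \emph{Nijenhuis tensor} $N_\xi$ of $Q$ is
\begin{equation}\label{Nxi}
N_\xi(f,g,h)=\sum_i\la[fx_i,gy_i],hz_i\ra ,
\end{equation}
where $f,g,h$ are sections of $\Hom_\A(X,E_\C)$, $\Hom_\A(Y,E_\C)$, $\Hom_\A(Z,E_\C)$.
\end{defn}

\begin{lem}\label{NT}
For every adapted $D$ we have $N_\xi(f,g,h)=-\sum_iT^D(fx_i,gy_i,hz_i)$. In particular $N_\xi$ is a tensor.
\end{lem}

\begin{proof}
At each point, the trilinear form $\la D_{fx}(gy),hz\ra$ is balanced in $(y,z)$, so it annihilates $\xi$. The same argument applies to the last two terms of \eqref{torsion}.
\end{proof}

\begin{thm}\label{general}
Let $Q$ have constant type and let $V$ be a fibre of $E$. The following are equivalent.

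i) $Q$ is torsion-free.

ii) All Nijenhuis tensors of $Q$ vanish.

iii) $N_\xi=0$ whenever $X,Y,Z$ are indecomposable direct summands of $V_\C$.

iv) The torsion $T$ of one (any) adapted generalized connection satisfies $T_m\in B(E_m,E_m,E_m)$ for all $m\in M$.

On a transitive Courant algebroid, an arbitrary set of endomorphisms is torsion-free if and only if it has constant type and its Nijenhuis tensors vanish.
\end{thm}

\begin{proof}
Lemma \ref{NT} gives i) $\Rightarrow$ ii), and ii) $\Rightarrow$ iii) is trivial. Assume iii), and let $D$ be adapted, with torsion $T$. By Lemma \ref{trivial}, the inclusion of a summand in $(E_m)_\C$ extends to a section. Lemma \ref{NT} and additivity then show that $T_m$ annihilates $K((E_m)_\C,(E_m)_\C,(E_m)_\C)$. This is iv).

Assume iv). Write $T_m$ as a sum of three real forms, each balanced in two arguments, and alternate. After permuting arguments, $T_m$ is the alternation of one form $\la\theta_uv,w\ra$ which is balanced in $(v,w)$. This means that each $\theta_u$ commutes with $\A$. The skew-symmetric part of $\theta_u$ then commutes with $\A$ as well. Hence $T_m\in\partial(E_m^*\otimes\mathfrak h_m)$, where $\mathfrak h\subset\mathfrak{so}(E)$ is the bundle of elements commuting with $\A$. By Lemma \ref{trivial} the map $\partial:E^*\otimes\mathfrak h\to\Lambda^3E^*$ has constant rank. So $T=\partial\eta$ for a smooth section $\eta$, and $D-\eta$ is adapted and torsion-free.

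The last assertion follows from Lemma \ref{trivial} ii).
\end{proof}

Here is a basic family of Nijenhuis tensors. Let $a\in\A_\C$ satisfy $a^*=\ep a$ with $\ep=\pm1$. Write $a_1,a_2,a_3$ for the actions of $a$ on the factors of a triple tensor product, and put
\[
\Sigma_a=(a_1-\ep a_2)(a_2-\ep a_3)(a_3-\ep a_1),\qquad S_a(u,v,w)=\tau\big(\Sigma_a(u\otimes v\otimes w)\big).
\]
The three factors commute, and each is killed by the forms balanced in the corresponding pair of arguments. Hence $\Sigma_a$ takes values in $K$. Taking $X=Y=Z=\A_\C$ and $\xi=\Sigma_a(1\otimes1\otimes1)$, we find that $S_a$ is a Nijenhuis tensor, and $S_a=-T^D\circ\Sigma_a$ for any adapted $D$. We call it the \emph{shifted torsion} of $a$. It was introduced in \cite{AG} for $\ep=-1$, and appears in \cite{ADG2} for both signs.

\subsection{Examples}\label{models}

Let $\A$ be any finite-dimensional real algebra with involution, $W$ a real $\A$-module and $H\in\Lambda^3W^*$. Let $E_{W,H}$ be the generalized tangent bundle of a torus $W/\mathbb Z^{\dim W}$, twisted by $H$. Let $a\in\A$ act by $a$ on vectors and by $\omega\mapsto\omega\circ a^*$ on covectors. The involution then becomes the adjoint, and the trivial connection is adapted, with torsion $-\frac12\pi^*H$. The anchor and the inclusion of $W$ in a fibre are $\A$-linear. By Theorem \ref{general}, this system is torsion-free if and only if $H\in B(W,W,W)$.

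If $W=X\oplus Y\oplus Z$ and $t$ is a trilinear form on $X\times Y\times Z$, let $H_t\in\Lambda^3W^*$ be the sum of the signed permutations of the pull-back of $t$. It restricts to $t$, so
\begin{equation}\label{model}
\A\text{ is torsion-free on }E_{W,H_t}\iff t\in B(X,Y,Z).
\end{equation}

\begin{rem}
The condition $\xi\in K$ is forced by tensoriality, as in the polynomial case \cite{ADG2}. Indeed,
\begin{align*}
\tau(u,\varphi v,w)-\varphi\tau(u,v,w)&=\pi(u)(\varphi)\la v,w\ra,\\
\tau(\varphi u,v,w)-\varphi\tau(u,v,w)&=\pi(w)(\varphi)\la u,v\ra-\pi(v)(\varphi)\la u,w\ra .
\end{align*}
Let $W$ be the real module underlying $X\oplus Y\oplus Z$, so that $X,Y,Z$ are summands of $W_\C$. Given a balanced form $\beta$ on two of them, map one of these two to $W_\C^*$ by $\beta$, and map the remaining two modules to $W_\C$ by inclusion. Only one of the three terms on the right survives. So if \eqref{Nxi} is tensorial on $E_{W,0}$, the contraction of $\xi$ with $\beta$ vanishes.
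\end{rem}

\begin{exa}\label{jump}
Without constant type, the question cannot be decided fibrewise. Let $W=\R^3$ and $E=\R\times(W\oplus W^*)$, with zero anchor and $\tau=e^1\wedge e^2\wedge e^3$ pulled back from $W$. This is a bundle of two-step nilpotent quadratic Lie algebras. Let $\varphi$ be a smooth function vanishing exactly on $(-\infty,0]$. Let $A_s$ be skew-symmetric with $A_se_i=\lambda_ie_i$ and $A_sW^*\subset W^*$, where
\[
\lambda_1+\lambda_2=\varphi(s),\qquad\lambda_1+\lambda_3=\varphi(-s),\qquad\lambda_2+\lambda_3=1 .
\]
A torsion-free adapted generalized connection is a smooth family $\eta_s$ with $\partial\eta=\tau$ and with all $\eta_u$ commuting with $A$. Each fibre has a solution: $e^3\otimes(e^1\wedge e^2)$ for $s\le0$, and $e^2\otimes(e^3\wedge e^1)$ for $s\ge0$. However, any solution satisfies $(\lambda_i+\lambda_j)\la\eta_ue_i,e_j\ra=0$. Hence $\la\eta_{e_2}e_3,e_1\ra$ equals $0$ for $s<0$ and $1$ for $s>0$, and no solution is continuous.
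\end{exa}

\section{Semisimple systems: integrability and shifted torsions}

\begin{thm}\label{semisimple}
Suppose that $\A$ is finite-dimensional and semisimple. The following are equivalent.

i) $Q$ is torsion-free.

ii) $S_a=0$ for every symmetric and every skew-symmetric $a\in\A$.

iii) $\la[au,bv],cw\ra=0$ for all $u,v,w\in\Gamma(E_\C)$ and all $a,b,c\in\A_\C$ with $a^*b=b^*c=c^*a=0$.

In particular, $Q$ is torsion-free if each symmetric or skew-symmetric element of $\A$ is torsion-free by itself.
\end{thm}

The proof rests on two lemmas. The first can also be extracted from Weyl's description of traceless tensors \cite{We}; we give a direct argument. By Schur's lemma, the balanced forms on a pair of simple complex modules are either all zero, or are the multiples of one non-degenerate form. In the latter case we call the modules \emph{dual}. Each simple module $X$ has a unique dual up to isomorphism, namely $X^*$ with the action $a\omega=\omega\circ a^*$.

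\begin{lem}\label{decomposable}
If $X,Y,Z$ are simple complex modules, then $K(X,Y,Z)$ is spanned by the tensors $x\otimes y\otimes z$ which it contains.
\end{lem}

\begin{proof}
We use two facts from linear algebra.

(a) A bilinear form $t$ which vanishes on the zero set of a bilinear form $\beta$ is a multiple of $\beta$. Indeed, $t(\cdot,y)\in\C\beta(\cdot,y)$ for all $y$. Thus $\beta(\cdot,y)\mapsto t(\cdot,y)$ is a well-defined endomorphism for which every vector is an eigenvector.

(b) A bilinear map $\mu:\C^n\times\C^n\to\C^n$ with $\mu(x,y)\in\mathrm{span}(x,y)$ has the form $\alpha(y)x+\alpha'(x)y$ with $\alpha,\alpha'$ linear. This is clear for $n=1$, so let $n\ge2$. The first coordinate of $\mu(y,y)$ is divisible by $y_1$, whence $\mu(y,y)=\ell(y)y$ with $\ell$ linear. For $y\ne0$ the map $\mu(\cdot,y)$ induces a scalar on $\C^n/\C y$. This scalar is $\alpha(y)=(\mathrm{tr}\,\mu(\cdot,y)-\ell(y))/(n-1)$, which is linear in $y$. Then $\mu(x,y)-\alpha(y)x\in\C y$ for all $y$, so it equals $\alpha'(x)y$.

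Let $\beta_{12},\beta_{13},\beta_{23}$ span the balanced forms on the three pairs. Let $t$ be a trilinear form which vanishes whenever $\beta_{12}(x,y)=\beta_{13}(x,z)=\beta_{23}(y,z)=0$. We must show that $t\in B$.

If at most one $\beta_{ij}$ is non-zero, this follows from (a). If exactly two are non-zero, say $\beta_{13}$ and $\beta_{23}$, use them to identify $X$ and $Y$ with $Z^*$. Then $t(x,y,\cdot)\in\mathrm{span}(x,y)$, and (b) applies.

If all three are non-zero, we may assume that $X=Y=Z$, with one non-degenerate symmetric or skew-symmetric form $\beta$. It suffices to find a linear form $\lambda$ such that
\[
t(x,y,z)=\lambda(z)\beta(x,y)\qquad\text{for all }x,y\in z^\perp,
\]
because the previous argument then applies to the difference of the two sides. Let $n=\dim X$. The case $n=1$ is trivial. If $n\ge3$, then $\beta|_{z^\perp}\neq0$, and (a) defines $\lambda(z)$ for $z\ne0$. This function is holomorphic and homogeneous of degree one, hence linear by Hartogs' theorem. If $n=2$ and $\beta$ is skew-symmetric, then $z^\perp=\C z$ for $z\neq 0$, and $\lambda=0$ will do. If $n=2$ and $\beta$ is symmetric, then $z^\perp=\C jz$ for $z\neq0$, where $j$ is a rotation through a right angle. The cubic $t(jz,jz,z)$ vanishes on both isotropic lines, so it equals $\lambda(z)\beta(z,z)=\lambda(z)\beta(jz,jz)$ for some linear $\lambda$.
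\end{proof}

\begin{lem}\label{eigen}
If $\A$ is semisimple and $X,Y,Z$ are simple complex modules, then every non-zero $x\otimes y\otimes z\in K(X,Y,Z)$ is an eigenvector, with non-zero eigenvalue, of $\Sigma_a$ for some symmetric or skew-symmetric $a\in\A_\C$.
\end{lem}

\begin{proof}
Write $\A_\C=\prod_i\End X_i$, and take $X,Y,Z$ among the $X_i$. On $\bigoplus_iX_i$ choose a non-degenerate balanced form $\beta$ which pairs each $X_i$ with its dual, and is symmetric or skew-symmetric on the sum of the two. The vectors $x,y,z$ are mutually orthogonal.

Suppose that two of them, say $y$ and $z$, are not isotropic. The orthogonal projections $e_y,e_z$ onto $\C y,\C z$ are symmetric elements of $\A_\C$. The element $a=e_y+2e_z$ has eigenvalues $0,1,2$ on $x,y,z$, and has the required property.

Otherwise we may assume that $x$ and $y$ are isotropic. Let $L$ be the span of the isotropic vectors among $x,y,z$. It is orthogonal to $x,y,z$, so it does not contain $z$ unless $z$ is isotropic. Choose a projection $e\in\A_\C$ onto $L$, with $ez=0$ if $z$ is not isotropic. Then $e^*$ kills $x,y,z$. The skew-symmetric element $a=e-e^*$ has eigenvalues $1,1,1$ or $1,1,0$ on them, and the eigenvalue of $\Sigma_a$ is $8$ or $2$.
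\end{proof}

\begin{proof}[Proof of Theorem \ref{semisimple}]
The expressions in ii) and iii) are Nijenhuis tensors. For iii), note that a balanced form on $\A_\C$ satisfies $\beta(a,b)=\beta(1,a^*b)$. Hence i) implies ii) and iii).

Conversely, by Theorem \ref{general} and Lemma \ref{decomposable}, it suffices to show that $N_\xi=0$ for non-zero $\xi=x\otimes y\otimes z\in K(X,Y,Z)$ with $X,Y,Z$ simple.

Assume ii). Since $S_a$ is polynomial in $a$, it also vanishes for symmetric or skew-symmetric $a\in\A_\C$. For $a$ as in Lemma \ref{eigen}, $N_\xi(f,g,h)$ is a multiple of $S_a(fx,gy,hz)=0$.

Assume iii), and realize $X,Y,Z$ as left ideals of $\A_\C$. The form $(p,q)\mapsto\ell(p^*q)$ is balanced for every linear form $\ell$ on $\A_\C$. Hence $x^*y=y^*z=z^*x=0$. Left ideals are direct summands, so $f,g,h$ have the form $p\mapsto pu$, $p\mapsto pv$, $p\mapsto pw$. Thus $N_\xi(f,g,h)=\la[xu,yv],zw\ra=0$.
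\end{proof}

\begin{exa}\label{kahler}
If $\A$ is also commutative, its simple complex modules are characters. The criterion says that $\tau$ vanishes on every triple of joint eigenbundles of which no two are dual; compare the involutivity conditions in \cite{ADG2}.

Let $(G,\J)$ be a generalized almost Hermitian structure, where $G$ is a symmetric involution commuting with $\J$. Put $E_\pm=\ker(G\mp1)$ and $L_\pm=(E_\pm)_\C\cap\ker(\J-i)$. Up to order and conjugation, the conditions are
\begin{equation}\label{gk}
\tau(L_\pm,L_\pm,L_\pm)=0,\qquad\tau(E_\mp,L_\pm,L_\pm)=0 .
\end{equation}
Each triple of joint eigenbundles occurring here lies in one eigenbundle of $\J$ or of $G\J$. So \eqref{gk} holds if $\J$ and $G\J$ are integrable, that is, if $(G,\J)$ is generalized K\"ahler. The converse follows from \eqref{NJ}. This recovers the K\"ahler theorem of \cite{CD}. For the $B_n$-structures of \cite{CDM} there is one more eigenbundle, a self-dual line, and the same inspection gives the two existence theorems of that paper.
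\end{exa}

The last assertion of Theorem \ref{semisimple} fails for general algebras, however many elements are tested at a time.

\begin{prop}\label{nobound}
For each $n\geq1$ there is an exact Courant algebroid over a torus with a system of constant type consisting of $n$ linearly independent symmetric endomorphisms $A_i$, with $A_iA_j=0$ for all $i,j$, such that every proper subalgebra of $\A$ is torsion-free but $\A$ is not.
\end{prop}

\begin{proof}
Let $\A=\R\oplus U$, where $U$ has basis $A_1,\dots,A_n$, $U^2=0$, and the involution is trivial. Take $X=Y=\A$ and $Z=Z_0\oplus Z_1$. Here $Z_0=S^2\R^n$ has basis $z_{ij}=z_{ji}$, and $Z_1$ is the quotient of $U\otimes Z_0$ by the $n$ relations $\sum_jA_j\otimes z_{ij}$. The space $U$ maps $Z_0$ to $Z_1$ in the natural way and kills $Z_1$.

Let $\ell_0,\ell\in\A^*$ be the coefficients of $1$ and $A_1$. Let $\zeta\in Z^*$ be the coefficient of $z_{11}$, extended by zero on $Z_1$. Put $t(x,y,z)=\ell(x)\ell(y)\zeta(z)$. The tensor $\xi=\sum_{i,j}A_i\otimes A_j\otimes z_{ij}$ lies in $K(X,Y,Z)$, since $A_iA_j=0$ and $\sum_jA_jz_{ij}=0$. As $t(\xi)=1$, \eqref{model} shows that $\A$ is not torsion-free on $E_{W,H_t}$.

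Now let $U'\subset U$ be a proper subspace. In a non-zero combination $\sum_jA_j\otimes(\sum_ic_iz_{ij})$ of the relations, the $n$ vectors $\sum_ic_iz_{ij}$ are linearly independent. So this combination does not lie in $U'\otimes Z_0$, and $U'\otimes Z_0\to Z_1$ is injective. Choose $\zeta'\in Z^*$, zero on $Z_0$, with $\zeta'(az)=\ell(a)\zeta(z)$ for $a\in U'$ and $z\in Z_0$. The form $\beta(y,z)=\ell(y)\zeta(z)+\ell_0(y)\zeta'(z)$ is balanced for $\R\oplus U'$, and
\[
2t(x,y,z)=\ell(x)\beta(y,z)+\ell(y)\beta(x,z)-\ell(xy)\zeta'(z).
\]
By \eqref{model}, $\R\oplus U'$ is torsion-free.
\end{proof}

\section{Endomorphisms of arbitrary Jordan type: integrability and torsion-free generalized connections}

Let $A\in\Gamma(\End E)$ satisfy $A^*=\ep A$ with $\ep=\pm1$. For $p\in\C[t]$ put
\[
B_p(x,y)=\frac{p(x)-p(y)}{x-y}=\sum_{i,j}b_{ij}x^iy^j,\qquad[u,v]_p=\sum_{i,j}b_{ij}[A^iu,A^jv],
\]
and $p^\sharp(t)=B_p(t,\ep t)$. Thus $p^\sharp=p'$ if $\ep=1$, while $p^\sharp=0$ if $\ep=-1$ and $p$ is even.

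\begin{thm}\label{single}
Suppose that $A$ has constant Jordan normal form. Then $A$ is torsion-free if and only if $S_A=0$ and
\begin{equation}\label{bezout}
[Au,v]_p=A[u,v]_p\quad\text{whenever}\quad p(A)u=p(A)v=p^\sharp(A)u=0,
\end{equation}
for $p\in\C[t]$ and $u,v\in\Gamma(E_\C)$. It suffices to test the polynomials
\[
p=(t-\lambda)^n\ \text{ if }\ep\lambda=\lambda,\qquad p=(t^2-\lambda^2)^n\ \text{ if }\ep\lambda\ne\lambda,
\]
where $\lambda$ is an eigenvalue and $n$ is at most the size of the largest Jordan block for $\lambda$.
\end{thm}

We first translate the problem into commutative algebra. Let $R=\C[x,y,z]$ act on triple tensor products, with $x,y,z$ acting as $A$ on the three factors. Put
\[
\ell_1=y-\ep z,\qquad\ell_2=z-\ep x,\qquad\ell_3=x-\ep y .
\]
Then $\Sigma_A=\ell_1\ell_2\ell_3$, and permutations of the variables permute the $\ell_i$ up to sign. For cyclic modules with annihilators $p_1,p_2,p_3$ we have $X\otimes Y\otimes Z=R/I$ and $K=\tilde K/I$, where
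\[
I=(p_1(x),p_2(y),p_3(z)),\qquad\tilde K=\bigcap_{i=1}^3\big(I+(\ell_i)\big).
\]

Paired with $w$, condition \eqref{bezout} says that $\tau$ vanishes on
\begin{equation}\label{Bz}
(x-\ep z)B_p(x,y)\,(u\otimes v\otimes w).
\end{equation}
The polynomial in \eqref{Bz} is a multiple of $\ell_2$. It equals $p(x)-p(y)$ modulo $\ell_1$, and is a multiple of $p^\sharp(x)$ modulo $\ell_3$. So it lies in $\tilde K$ for $p_1=\gcd(p,p^\sharp,\chi)$, $p_2=\gcd(p,\chi)$, $p_3=\chi$, where $\chi$ is the minimal polynomial of $A$. Hence \eqref{bezout} is the vanishing of a Nijenhuis tensor, and the conditions of the theorem are necessary.

Conversely, assume these conditions for the listed polynomials. Let $T$ be the torsion of an adapted generalized connection at a point $m$. By Lemmas \ref{trivial} and \ref{NT}, $T$ kills the image of $\ell_1\ell_2\ell_3$. It also kills the tensors \eqref{Bz}, for $p$ listed and for vectors $u,v$ as in \eqref{bezout}. Being alternating, it kills all their permutations too.

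Take three Jordan blocks of $(E_m)_\C$, with annihilators
\[
p_1=(t-\lambda)^{n_1},\qquad p_2=(t-\mu)^{n_2},\qquad p_3=(t-\nu)^{n_3}.
\]
Let $\mathfrak n$ be the ideal of all $F\in R$ such that $T\circ F$ vanishes on $\ker p_1(A)\otimes\ker p_2(A)\otimes\ker p_3(A)$. It contains $I$ and $\ell_1\ell_2\ell_3$. By Theorem \ref{general} it suffices to prove that $\tilde K\subset\mathfrak n$, which we do in two lemmas. Recall that a polynomial is invertible modulo $I$ if it does not vanish at $(\lambda,\mu,\nu)$.

\begin{lem}\label{step1}
We have $\tilde K\subset I+\mathfrak a$, where $\mathfrak a=(\ell_1\ell_2,\ell_2\ell_3,\ell_1\ell_3)$.
\end{lem}

\begin{proof}
If some $\ell_i$ is invertible modulo $I$, then $I+\mathfrak a$ contains the other two, and the claim is clear. Otherwise $\lambda=\mu=\nu$, and this number is zero if $\ep=-1$. After a translation and a permutation we may assume that $I=(x^{n_1},y^{n_2},z^{n_3})$ with $n:=n_1\le n_2\le n_3$.

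The ideal $\tilde K$ is now homogeneous. Let $F\in\tilde K$ be homogeneous of degree $d$. If $d<n$, then $F$ is divisible by every $\ell_i$, so $F\in\mathfrak a$. Let $d\ge n$. Subtracting an element of $I$, we may assume that $\ell_3$ divides $F$. Modulo $(\ell_1,\ell_2)$ we have $y=x$ and $z=\ep x$. Therefore
\[
F\equiv\kappa\,\ell_3x^{d-1}\pmod{\mathfrak a}\qquad\text{for some }\kappa\in\C .
\]
This settles the case $d>n$. Let $d=n$. For $i=1,2$ choose $\phi_i\in I$ of degree $n$ with $F\equiv\phi_i$ modulo $\ell_i$. The following three cases cover all possibilities.

If $n<n_2$, then $\phi_i$ is a multiple of $x^n$. It vanishes on the line $\ell_i=\ell_3=0$, on which $x$ is not identically zero. So $\phi_1=\phi_2=0$, and $F$ is divisible by $\ell_1\ell_2\ell_3$.

If $n=n_2$, and $\ep=1$ or $n$ is odd, then $I$ contains
\[
x^n-(\ep y)^n\equiv(1+\ep+\dots+\ep^{n-1})\,\ell_3x^{n-1}\pmod{\mathfrak a}.
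\]
The coefficient is not zero, so $F\in I+\mathfrak a$.

If $\ep=-1$ and $n$ is even, then $\phi_1$, a combination of $x^n,y^n,z^n$, has equal values at $(1,-1,1)$ and $(1,1,-1)$. Both points lie on $\ell_1=0$, and the values of $F$ at them are $0$ and $2\kappa$. So $\kappa=0$.
\end{proof}

By Lemma \ref{step1}, an element of $\tilde K$ is congruent modulo $I$ to a sum $\ell_1\ell_2g_3+\ell_2\ell_3g_1+\ell_1\ell_3g_2$. Reducing modulo $\ell_3$ gives $\ell_1\ell_2g_3\in I+(\ell_3)$, and likewise for the other two terms. By symmetry, the following lemma completes the proof of Theorem \ref{single}.

\begin{lem}
If $\ell_1\ell_2g\in I+(\ell_3)$, then $\ell_1\ell_2g\in\mathfrak n$.
\end{lem}

\begin{proof}
If $\ell_3$ is invertible modulo $I$, then $\ell_1\ell_2\in I+(\ell_1\ell_2\ell_3)\subset\mathfrak n$. So let $\mu=\ep\lambda$. Interchanging $x$ and $y$ if necessary, assume that $n_1\le n_2$. Working modulo $\ell_1\ell_2\ell_3$, we may also assume that $g\in\C[x,z]$. Put $\Phi=\ell_2g\in\C[x,z]$. Substituting $y=\ep x$ in the hypothesis gives
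\[
(x-z)\Phi\in I_0:=\big((x-\lambda)^{n_1},(z-\nu)^{n_3}\big)\subset\C[x,z].
\]
If $\nu\ne\lambda$, then $\Phi\in I_0$ and we are done.

Let $\nu=\lambda$. Rename $x,z$ as $s,s'$ in such an order that $I_0=((s-\lambda)^k,(s'-\lambda)^n)$ with $k\le n$, and put $q=(t-\lambda)^n$. Multiplication by $x-z$ on $\C[x,z]/I_0$ has a cokernel of dimension $k$, hence a kernel of dimension $k$. This kernel contains the elements $(s-\lambda)^jB_q(s,s')$ for $0\le j<k$. They are non-zero and have distinct degrees in $s-\lambda,s'-\lambda$, so they form a basis. Thus $\Phi\equiv r(s)B_q(s,s')$ modulo $I_0$, for some polynomial $r$.

We claim that, for a polynomial $p$ from the list in the theorem which is divisible by $q$, and for a suitable $r$,
\begin{equation}\label{Phi}
\Phi\equiv r(s)B_p(s,s')\pmod{I_0},\qquad(t-\lambda)^k\text{ divides }rp^\sharp .
\end{equation}
If $\ep\lambda=\lambda$, take $p=q$ and substitute $s'=\ep s$. This kills $\Phi$, which is divisible by $\ell_2$, and maps $I_0$ onto $((s-\lambda)^k)$. So \eqref{Phi} holds. If $\ep\lambda\ne\lambda$, take $p=(t^2-\lambda^2)^n$, so that $p^\sharp=0$. Then $B_p(s,s')\equiv(s+\lambda)^nB_q(s,s')$ modulo $I_0$. Since $s+\lambda$ is invertible modulo $(s-\lambda)^k$, \eqref{Phi} holds after changing $r$.

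As $(x-z)B_p(x,z)\in I$, we obtain
\[
\ell_1\ell_2g=(y-\ep z)\Phi\equiv-\ep\,(s-\ep y)B_p(s,s')\,r(s)\pmod I .
\]
Apply the right side to a triple of vectors, with $u\in\ker(A-\lambda)^k$ in the slot of $s$ and $v\in\ker(A-\lambda)^n$ in the slot of $s'$. Up to sign, the result is a permutation of a tensor \eqref{Bz} for the pair $r(A)u,v$. By \eqref{Phi} this pair satisfies the hypotheses in \eqref{bezout}. Hence $T$ vanishes on it.
\end{proof}

\begin{exa}\label{cubic}
Let $\ep=-1$. If $A^2=0$ and $A$ has constant rank, the only condition left in Theorem \ref{single} is $N_A=0$, which is \eqref{bezout} for $p=t^2$.

If $A^3=0$, conditions on kernels are really needed. Let $W$ have basis
\[
u,\ Au,\quad v,\quad w,\ Aw,\quad e,\ Ae,\ A^2e,
\]
with Jordan blocks of sizes $2,1,2,3$. Let $H=(Au)^*\wedge v^*\wedge(Aw)^*$, and consider $E_{W,H}$. For $I=(x^3,y^3,z^3)$ the ideal $\tilde K$ has no non-zero homogeneous element of degree less than $3$, as we saw in Lemma \ref{step1}. On the other hand, $H$ kills the image of every monomial of degree at least $3$. So all Nijenhuis tensors with $X=Y=Z=\A_\C$ vanish, including $S_A$. Yet \eqref{bezout} fails for $p=t^2$, since $H$ takes the value $1$ on $(x+z)(x+y)(u\otimes v\otimes w)$.
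\end{exa}

\part{Applications}

\section{Anticommuting generalized almost complex structures}

Let $\J_1,\dots,\J_r$ be pairwise anticommuting generalized almost complex structures. For $r\ge5$, the product $\J_1\J_2\J_3\J_4\J_5$ is again skew-symmetric with square $-1$.

\begin{thm}\label{clifford}
i) If $r\le4$, the system $(\J_1,\dots,\J_r)$ is torsion-free if and only if each $\J_i$ is integrable.

ii) If $r\ge5$, it is torsion-free if and only if each $\J_i$ and the single product $\J_1\J_2\J_3\J_4\J_5$ are integrable.

iii) For every $r\ge5$ there is an exact Courant algebroid over a torus with $r$ anticommuting integrable generalized complex structures which do not form a torsion-free system.
\end{thm}

The algebra $\A$ is a quotient of a Clifford algebra, so the system has constant type by Lemma \ref{trivial}. On trilinear forms define
\begin{gather*}
(\alpha_it)(u,v,w)=t(\J_iu,\J_iv,w),\qquad(\beta_it)(u,v,w)=t(u,\J_iv,\J_iw),\\
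(\gamma_it)(u,v,w)=t(\J_iu,v,\J_iw).
\end{gather*}
Then $\gamma_i=-\alpha_i\beta_i$. The $\alpha_i$ are commuting involutions, and so are the $\beta_i$. Moreover, $\alpha_i$ commutes with $\beta_i$ and anticommutes with $\beta_j$ for $j\ne i$. Let $\mathcal B$ be the real algebra defined by these relations. It is a quotient of the group algebra of a finite group, hence semisimple.

For $I\subset\{1,\dots,r\}$ write $\alpha_I=\prod_{i\in I}\alpha_i$ and $\beta_I=\prod_{i\in I}\beta_i$, and put $P=\{1,\dots,5\}$. By \eqref{NJ}, the integrability conditions of the theorem say that the torsion $t$ of an adapted generalized connection satisfies
\begin{align}
(1-\alpha_i)(1-\beta_i)t&=0\qquad(1\le i\le r),\label{c1}\\
(1-\alpha_P)(1-\beta_P)t&=0\qquad(\text{if }r\ge5).\label{c2}
\end{align}
In particular they are necessary. A form is balanced in its first two arguments exactly when it is fixed by all $\alpha_i$, and similarly for the other pairs. By Theorem \ref{general}, parts i) and ii) therefore follow from the next lemma.

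\begin{lem}\label{cliffordlemma}
In a finite-dimensional $\mathcal B$-module, every solution of \eqref{c1} and \eqref{c2} is the sum of an element fixed by all $\alpha_i$, an element fixed by all $\beta_i$, and an element fixed by all $\gamma_i$.
\end{lem}

\begin{proof}
For $s=\pm1$, let $F_s$ be the space of real functions on the subsets of $\{1,\dots,r\}$. It is a $\mathcal B$-module under
\[
(\alpha_it)(I)=\begin{cases}-t(I),&i\in I,\\ t(I),&i\notin I,\end{cases}\qquad(\beta_it)(I)=s\,t(I^c\triangle\{i\}),
\]
where $\triangle$ is the symmetric difference. The constant function $\mathbf 1$ satisfies $\beta_i\mathbf 1=s\mathbf 1$, and the $\alpha_I\mathbf 1$ form a basis. Hence, for any vector $e$ of a module with $\beta_ie=se$ for all $i$, there is a module map from $F_s$ sending $\mathbf 1$ to $e$.

Every irreducible module contains such a vector $e\neq0$ for some $s$. To see this, start with a joint eigenvector of the $\beta_i$. Applying $\alpha_i\alpha_j$ changes exactly two of the signs, and applying $\alpha_i$ changes $r-1$ of them. Using these moves we can make all signs equal. By semisimplicity every irreducible module is a summand of $F_1$ or $F_{-1}$. So it suffices to treat $t\in F_s$.

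Equation \eqref{c1} says that $t(I)=s\,t(I^c\cup\{i\})$ for $i\in I$. Applying this twice, we find that $t(I)$ is unchanged when an element of $I$ is exchanged for an element of $I^c$. So \eqref{c1} is equivalent to
\begin{equation}\label{levels}
t(I)=t_{|I|},\qquad t_k=s\,t_{r+1-k}\quad(1\le k\le r),
\end{equation}
for some numbers $t_0,\dots,t_r$. Equation \eqref{c2} says that $t(I)=s\,t(I^c\triangle P)$ when $|I\cap P|$ is odd. For $1\le k\le r-4$, choose $I$ with $|I|=k$ and $|I\cap P|=1$. This gives
\begin{equation}\label{period}
t_k=s\,t_{r-3-k}=t_{k+4}.
\end{equation}
Hence there is a function $g:\mathbb Z/4\to\R$ with $g(k)=t_k$ for $1\le k\le r$, and $g(k)=s\,g(r+1-k)$ for all $k$. (For $r\le3$ put $g=0$ on the remaining residues.)

Set $g_\pm(k)=\frac12(g(k)\pm g(k+2))$ and $t^\pm(I)=g_\pm(|I|)$. Then
\[
s\,g_\pm(r+1-k)=g_\pm(k),\qquad s\,g_\pm(r-1-k)=\pm g_\pm(k).
\]
So $(\beta_it^\pm)(I)$ equals $t^\pm(I)$ if $i\in I$, and $\pm t^\pm(I)$ if $i\notin I$. This means that $\beta_it^+=t^+$ and $\gamma_it^-=t^-$ for all $i$. Finally, $t-t^+-t^-$ is supported on the empty set, so it is fixed by all $\alpha_i$.
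\end{proof}

\begin{proof}[Proof of Theorem \ref{clifford} iii)]
Let $X=Y=Z$ be the Clifford algebra on the $\J_i$, as a module over itself. Give it the scalar product $(\cdot,\cdot)$ for which the ordered monomials are orthonormal. Let $\iota$ be the parity automorphism and $\ell$ the coefficient of $1$. The form $t^0(x,y,z)=\ell(x)(\iota y,z)$ satisfies $\beta_it^0=-t^0$. The forms $\alpha_It^0$ are linearly independent, because their first factors are. Thus $F_{-1}$ embeds in the trilinear forms on $X\times Y\times Z$.

Define $t\in F_{-1}$ by $t_1=1$, $t_r=-1$, and $t_k=0$ otherwise. It satisfies \eqref{levels}, hence \eqref{c1}. Since $t_1\ne t_5$, it violates \eqref{period}, hence \eqref{c2}. The operator $(1-\alpha_i)(1-\beta_i)=1-\alpha_i-\beta_i-\gamma_i$ commutes with permutations of the arguments and with pull-back by module maps. So $H_t$ satisfies \eqref{c1}. It violates \eqref{c2}, because it restricts to $t$. On $E_{W,H_t}$, therefore, all $\J_i$ are integrable and $\J_1\cdots\J_5$ is not.
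\end{proof}

\begin{rem}
The cases $r=1,2$ give the complex and hypercomplex theorems of \cite{CD}. If $(G,\J_1,\J_2,\J_3)$ is almost hyper-Hermitian, the three structures $G\J_i$ anticommute and generate $\A$. So $r=3$ gives the hyper-K\"ahler theorem, assuming only that these three structures are integrable. On generalized tangent bundles, Ren, Tang and Wu \cite{RTW} had shown that the pairwise products of three anticommuting generalized complex structures are integrable.
\end{rem}

\section{Generalized K\"ahler structures: a criterion in terms of spinors}

Let $(G,\J)$ be a generalized almost Hermitian structure on an arbitrary Courant algebroid, with $E_\pm$ and $L_\pm$ as in Example \ref{kahler}. Let $D$ be any torsion-free generalized connection with $DG=0$. Such connections exist; see \cite{GF}, or Theorem \ref{single}.

The following objects always exist locally. Let $S_\pm$ be bundles of irreducible complex Clifford modules for $E_\pm$, with the convention $v\cdot v=\la v,v\ra$. Let $D^\pm$ be $E$-connections on them such that $D^\pm_e(v\cdot\psi)=(D_ev)\cdot\psi+v\cdot D^\pm_e\psi$. Let $\eta_\pm$ be nowhere vanishing sections of $S_\pm$ annihilated by $L_\pm$. Finally, put $\slashed D^\pm=\frac12\sum_i\tilde e_i\cdot D^\pm_{e_i}$, where $(e_i)$ and $(\tilde e_i)$ are dual frames of $E_\pm$.

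\begin{thm}\label{spinors}
The structure $(G,\J)$ is generalized K\"ahler if and only if, locally,
\[
\slashed D^\pm\eta_\pm\in(E_\pm)_\C\cdot\eta_\pm\qquad\text{and}\qquad D^\pm_e\eta_\pm\in\C\,\eta_\pm\ \text{ for all }e\in E_\mp .
\]
In particular, these conditions do not depend on the choices made.
\end{thm}

In \cite{CD} this is proved for regular $E$ of neutral signature, with $E_\pm$ oriented and either both neutral, or both definite of rank divisible by eight. The exact case is attributed there to Garc\'ia-Fern\'andez. The argument below applies the derived bracket method of \cite{AX} to each of $E_\pm$.

\begin{proof}
We show that the two conditions on $\eta=\eta_+$ are the two equations \eqref{gk} with upper signs. The lower signs are treated in the same way. We have $S_+=\Lambda\bar L_+\cdot\eta$, where $L_+$ acts by contractions. Let $v,w\in\Gamma(L_+)$.

For $e\in\Gamma(E_-)$ we have $v\cdot D^+_e\eta=-(D_ev)\cdot\eta$. So $D^+_e\eta\in\C\eta$ if and only if $D_e$ preserves $L_+$, that is, if and only if $\la D_ev,w\ra=0$ for all $v,w$. Since $D$ is torsion-free and preserves $E_\pm$, \eqref{torsion} gives $\la D_ev,w\ra=\tau(e,v,w)$. This is the second equation in \eqref{gk}.

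Next, $\slashed D^+v+v\slashed D^+=D^+_v+\frac12\sum_i\tilde e_i\cdot(D_{e_i}v)$. The commutator of this operator with $w$ is Clifford multiplication by
\[
D_vw-D_wv+\sum_i\la D_{e_i}v,w\ra\tilde e_i=[v,w]_+ ,
\]
the $E_+$-component of $[v,w]$; here we used \eqref{torsion} again. Applying the commutator to $\eta$ gives
\[
[v,w]_+\cdot\eta=-w\cdot v\cdot\slashed D^+\eta .
\]
Hence $\tau(L_+,L_+,L_+)=0$ if and only if $\slashed D^+\eta\in\C\eta\oplus\bar L_+\cdot\eta$. The local volume element of $E_+$ is parallel, so $D^+$ preserves chirality and $\slashed D^+$ reverses it. Therefore $\slashed D^+\eta$ has no component in $\C\eta$. As $\bar L_+\cdot\eta=(E_+)_\C\cdot\eta$, the theorem follows.
\end{proof}

\end{document}
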